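# A short proof of Ciucu's theorem on a triangular gap in a 90° corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu determined the asymptotic correlation of a triangular gap of side two with a 90° corner that has one zig-zag side and one free side. We show that this correlation is exactly an integral of a Chebyshev Christoffel–Darboux kernel. His theorem, including the constant, then follows by dominated convergence. Apart from calculus and linear algebra, the proof uses only the Lindström–Gessel–Viennot lemma. A short additional argument removes the assumption that the gap recedes along a ray.

## 1. Introduction

### The theorem

Draw the unit triangular lattice with one family of lines vertical and a vertex at the origin. Let $D_n$ be the region bounded by the following closed path.

- From the origin, go west along a zig-zag of $2n+1$ unit steps, alternately down and up, beginning with a down step.
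- Go $n$ units north.
- Go $2n+1$ units in the direction $30^\circ$, arriving at $(0,2n)$.
- Return south to the origin.

The last side is *free*: lozenges may protrude halfway across it. This is the region $D_{n,n,0}$ of [1].

For positive integers $\alpha,\beta$, let $O_1$ be the left-pointing lattice triangle of side two whose upper side has midpoint $(-\alpha\sqrt3,\beta)$. Let $M_n(\alpha,\beta)$ be the number of lozenge tilings of $D_n\setminus O_1$, and put

$$
\omega_c(\alpha,\beta)=\lim_{n\to\infty}\frac{M_n(\alpha,\beta)}{M_n(1,1)} .
$$

Let $O_2$ and $O_3$ be the mirror images of $O_1$ in the horizontal and vertical sides of the corner, and let $O_4$ be its image under both reflections. Write $d_{ij}$ for the distance between $O_i$ and $O_j$.

**Theorem A** (Ciucu [1, Theorem 2.1]). *Let $q$ be a fixed positive rational number. As $\alpha,\beta\to\infty$ with $\alpha=q\beta$,*

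$$
\omega_c(\alpha,\beta)\sim\frac{16\,\beta}{3\pi\alpha\sqrt{\alpha^2+\beta^2/3}}
\sim\frac{32}{\pi}\sqrt{\frac{d_{12}\,d_{34}}{d_{13}\,d_{14}\,d_{23}\,d_{24}}}. \tag{1}
$$

In [1] the middle expression is written $16\big/\big(3\pi Rq\sqrt{q^2+1/3}\big)$, with $R=\beta$.

### Previous work

The only earlier proof I know is Ciucu's. It has three stages.

1. A product formula for dented regions is derived from Stembridge's Pfaffian theorem, a double binomial summation and Schur's Pfaffian identity, with two parity cases.
2. A Laplace expansion turns $\omega_c$ into an alternating double sum.
3. The double sum is rewritten as integrals of products of hypergeometric sums. These are estimated using the memoir [2], which supplies a uniform oscillatory approximation (Proposition 7.1), the justification for using it under the integral sign (Section 8), and the asymptotics of the resulting integral (Corollary 10.3).

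Other tools for exact enumeration with a free boundary have appeared since, notably Ciucu's free-boundary graphical condensation [3] and Byun's reflection principle [4]. They do not address stage 3.

### What is new

Define the arcsine measure $\mu$ on $(0,1)$ and polynomials $V_k$, $K_\beta$ by

$$
d\mu(t)=\frac{dt}{\pi\sqrt{t(1-t)}},\qquad
V_k(t)=\sum_{a=0}^{k}\binom{k+a}{2a}(-t)^a,\qquad
K_\beta(s,t)=\sum_{k=0}^{\beta-1}V_k(s)V_k(t).
$$

**Theorem B.** *For all positive integers $\alpha,\beta$, the limit $\omega_c(\alpha,\beta)$ exists, and*

$$
\omega_c(\alpha,\beta)=16\iint (st)^\alpha(1-t)\,K_\beta(s,t)\,d\mu(s)\,d\mu(t). \tag{2}
$$

The $V_k$ are Chebyshev polynomials in a shifted variable, and they are uniformly bounded on $[0,1]$. Thus (2) reduces stage 3 to one application of dominated convergence, and nothing from [2] is needed. We also replace stage 1 by a short induction with no Pfaffians and no parity cases.

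The path encoding and Laplace expansion of stage 2 are Ciucu's. So are the statement of Lemma 1 and, in an equivalent form, formula (5). All are proved here.

Sections 2–5 contain the whole proof of Theorems A and B. Section 6, which that proof does not use, gives the following strengthening.

**Theorem C.** *Formula (1) holds whenever $\alpha\to\infty$ and $\beta\to\infty$, with no condition on their ratio.*

We use the Lindström–Gessel–Viennot lemma [5, 6] in the following form. Let $P(A,C)$ be the number of paths from $A$ to $C$ in $\mathbb Z^2$ with unit steps in the two positive coordinate directions. Then $\det\big(P(A_i,C_j)\big)_{i,j=1}^n$ is the sum of $\operatorname{sgn}\sigma$ over all permutations $\sigma$ and all families of vertex-disjoint paths $A_{\sigma(j)}\to C_j$.

## 2. A sum of minors

For a finite set $I$ of positive integers and an integer $m\ge0$, let $Z_m(I)$ be the sum of all $|I|\times|I|$ minors of the matrix

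$$
\left(\binom{r+i-1}{2i-1}\right)_{i\in I,\ 1\le r\le m},
$$

with $Z_m(\emptyset)=1$.

**Lemma 1.** $\displaystyle Z_m(I)=\prod_{i\in I}\binom{m+i}{2i}\prod_{\substack{i,j\in I\\ i<j}}\frac{j-i}{j+i}.$

*Proof.* We use induction on $m$. For $m=0$, both sides are $1$ if $I=\emptyset$ and $0$ otherwise. For $m\ge1$, expand each minor that contains column $m$ along that column:

$$
Z_m(I)=Z_{m-1}(I)+\sum_{i\in I}(-1)^{\#\{j\in I:\,j>i\}}\binom{m+i-1}{2i-1}Z_{m-1}(I\setminus\{i\}).
$$

Insert the induction hypothesis and use

$$
\binom{m+i-1}{2i}=\frac{m-i}{m+i}\binom{m+i}{2i},\qquad
\binom{m+i-1}{2i-1}=\frac{2i}{m+i}\binom{m+i}{2i}.
$$

The result is the claimed product multiplied by $Q(m)/\prod_{j\in I}(m+j)$, where

$$
Q(z)=\prod_{j\in I}(z-j)+\sum_{i\in I}2i\prod_{j\in I\setminus\{i\}}\frac{(i+j)(z-j)}{i-j}.
$$

The polynomials $Q(z)$ and $\prod_{j\in I}(z+j)$ are monic of degree $|I|$ and agree at every $z\in I$. Hence they are equal. ∎

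(This last identity is familiar from the theory of Schur's $Q$-functions; see [7, Chapter III].)

Write $[n]=\{1,\dots,n\}$ and $c_i=4^{-i}\binom{2i}{i}$. For $1\le i<j\le n$, Lemma 1 gives

$$
\frac{Z_{2n}([n]\setminus\{i,j\})}{Z_{2n}([n])}=\frac{j-i}{j+i}\,w_iw_j,
$$

where

$$
w_i=\binom{2n+i}{2i}^{-1}\prod_{k\in[n]\setminus\{i\}}\frac{k+i}{|k-i|}
=\frac12\binom{2i}{i}\binom{n+i}{2i}\binom{2n+i}{2i}^{-1}.
$$

For fixed $i$ we have $w_i\to c_i/2$ as $n\to\infty$. Therefore

$$
\lim_{n\to\infty}\frac{Z_{2n}([n]\setminus\{i,j\})}{Z_{2n}([n])}=\frac14F(i,j),
\qquad\text{where}\quad F(i,j)=\frac{j-i}{j+i}\,c_ic_j. \tag{3}
$$

## 3. From tilings to a finite sum

Let $n\ge\alpha+\beta$. We use the oblique coordinates $[u,v]=u\,(\tfrac{\sqrt3}{2},\tfrac12)+v\,(0,1)$. Call a unit lattice edge *falling* if it has direction $-30^\circ$, and name it by its left endpoint.

**Paths.** One of the three kinds of lozenge has a falling edge as its short diagonal. A lozenge of either other kind has two falling sides, and we regard it as a step from $[u,v]$ to $[u+1,v]$ or to $[u,v+1]$.

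In a tiling of $D_n\setminus O_1$, these steps join into vertex-disjoint paths starting at the falling edges of the zig-zag,

$$
A_i=[-2i,\,i]\qquad(1\le i\le n).
$$

Two of the paths end on the lower side of the gap, at

$$
E_1=[-2\alpha,\ \alpha+\beta-1],\qquad E_2=[-2\alpha-1,\ \alpha+\beta].
$$

(If $\beta=1$, then $E_1=A_\alpha$ and that path has length zero.) Each of the other $n-2$ paths reaches a protruding lozenge. We stop it just before that lozenge, at one of the edges $B_r=[-1,r]$, $1\le r\le 2n$.

Conversely, take any vertex-disjoint family in $\mathbb Z^2$ with such endpoints. It stays in $D_n$, since its vertices satisfy $-2n\le u\le-1$ and $-u/2\le v\le 2n$. It avoids the gap, since the only falling edge inside the gap,

$$
E=[-2\alpha,\ \alpha+\beta],
$$

can be entered only from $E_1$ or $E_2$. The unused falling edges are the short diagonals of the remaining lozenges. So tilings correspond bijectively to these families.

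**Signs.** Extend each path ending at some $B_r$ forever by steps $[1,0]$. The paths remain disjoint. Regard $u+v$ as time. Path $i$ starts at $v=i$, whereas every path $j>i$ has $v\ge j$ throughout. Disjoint paths cannot exchange order, so at each time the $v$-coordinates of the paths present increase with the index.

The points $E_1$ and $E_2$ have the same time and consecutive values of $v$. They are therefore reached by paths $i$ and $i+1$ for some $i$, and the other paths reach their endpoints $B_{r_1},B_{r_2},\dots$ $(r_1<r_2<\cdots)$ in order. With the endpoints listed as $E_1,E_2,B_{r_1},B_{r_2},\dots$, the permutation has $2(i-1)$ inversions. Every family thus has sign $+1$, and

$$
M_n(\alpha,\beta)=\sum_{1\le r_1<\dots<r_{n-2}\le 2n}
\det\Big(P(A_i,E_1),\,P(A_i,E_2),\,P(A_i,B_{r_1}),\dots,P(A_i,B_{r_{n-2}})\Big)_{i\in[n]}.
$$

**Expansion.** We have $P(A_i,B_r)=\binom{r+i-1}{2i-1}$, which is the matrix entry of Section 2. Put

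$$
p_i=P(A_i,E_1),\qquad p_i'=P(A_i,E)=P(A_i,E_1)+P(A_i,E_2).
$$

These numbers do not depend on $n$, and they vanish unless $\alpha\le i\le\alpha+\beta$. There are $\binom{k+a}{2a}$ paths from $A_{\alpha+a}$ to $[-2\alpha,\alpha+k]$, so

$$
\sum_i p_i(-t)^i=(-t)^\alpha V_{\beta-1}(t),\qquad
\sum_i p_i'(-t)^i=(-t)^\alpha V_{\beta}(t). \tag{4}
$$

In each determinant, add the first column to the second and expand along these two columns. This gives

$$
M_n(\alpha,\beta)=\sum_{i<j}(-1)^{i+j}(p_i'p_j-p_ip_j')\,Z_{2n}([n]\setminus\{i,j\}).
$$

In particular, $M_n(1,1)=Z_{2n}([n]\setminus\{1,2\})$. The nonzero terms lie in a range independent of $n$, so we may apply (3) term by term. Since $F(1,2)=1/16$ and $F$ is antisymmetric, the limit $\omega_c$ exists and

$$
\omega_c(\alpha,\beta)=16\sum_{i,j}(-1)^{i+j}\,p_i'\,p_j\,F(i,j). \tag{5}
$$

## 4. Proof of Theorem B

The key step is an integral representation of $F$ that has the Christoffel–Darboux denominator $t-s$.

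**Lemma 2.** *For positive integers $i,j$,*

$$
F(i,j)=\iint\frac{s^it^j-s^jt^i}{t-s}\,(1-t)\,d\mu(s)\,d\mu(t).
$$

*Proof.* By antisymmetry we may assume $i<j$. The fraction equals $\sum_{k=i}^{j-1}s^kt^l$, where $l=i+j-1-k$. The beta integral gives $\int t^k\,d\mu=c_k$, so the right side is

$$
\sum_{k=i}^{j-1}c_k(c_l-c_{l+1}).
$$

Using $(k+1)c_{k+1}=(k+\frac12)c_k$, and the same relation for $l$, we get

$$
(k+l+1)\,c_k(c_l-c_{l+1})=(k+1)\,c_{k+1}c_l-k\,c_kc_{l+1}.
$$

Since $k+l+1=i+j$, the sum telescopes to $(j\,c_jc_i-i\,c_ic_j)/(i+j)=F(i,j)$. ∎

Insert Lemma 2 into (5) and use (4):

$$
\omega_c(\alpha,\beta)=16\iint(st)^\alpha(1-t)\,\frac{W_\beta(s,t)}{t-s}\,d\mu(s)\,d\mu(t),
$$

where $W_k(s,t)=V_k(s)V_{k-1}(t)-V_{k-1}(s)V_k(t)$.

Set $V_{-1}=1$, so that $V_{-1}=V_0$. Pascal's rule, applied twice, gives

$$
V_{k+1}(t)+V_{k-1}(t)=(2-t)\,V_k(t)\qquad(k\ge0). \tag{6}
$$

Hence $W_0=0$ and $W_{k+1}-W_k=(t-s)V_k(s)V_k(t)$. Summing gives the classical Christoffel–Darboux identity $W_\beta=(t-s)K_\beta$, and (2) follows. ∎

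## 5. Proof of Theorem A

We assume only that $\alpha,\beta\to\infty$ and

$$
\frac{\beta}{\alpha\sqrt3}\to\lambda\in[0,\infty).
$$

Theorem A is the case $\lambda=1/(q\sqrt3)$. Substituting $s=1-x/\alpha$ and $t=1-y/\alpha$ in (2) gives

$$
\frac{\alpha^2}{\beta}\,\omega_c(\alpha,\beta)
=\frac{16}{\pi^2}\int_0^\alpha\!\!\int_0^\alpha (st)^{\alpha-1/2}\sqrt{\frac yx}\;\frac{K_\beta(s,t)}{\beta}\,dx\,dy. \tag{7}
$$

**Domination.** By (6) and $V_{-1}=V_0=1$,

$$
V_k(2-2\cos\theta)=\frac{\cos\big((k+\frac12)\theta\big)}{\cos(\theta/2)}. \tag{8}
$$

The interval $[0,1]$ corresponds to $0\le\theta\le\pi/3$, so $|V_k|\le2/\sqrt3$ there, and $|K_\beta|/\beta\le4/3$. Also $(1-x/\alpha)^{\alpha-1/2}\le e^{-x/2}$. The integrand of (7), extended by zero to $(0,\infty)^2$, is therefore bounded in absolute value by the integrable function $\frac43e^{-(x+y)/2}\sqrt{y/x}$.

**Pointwise limit.** Fix $x,y>0$, and write $s=2-2\cos\theta$ and $t=2-2\cos\varphi$ with $\theta,\varphi\in[0,\pi/3]$. By (8),

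$$
K_\beta(s,t)=\frac{1}{2\cos\frac\theta2\cos\frac\varphi2}
\sum_{k=0}^{\beta-1}\Big[\cos\big((k+\tfrac12)(\varphi-\theta)\big)+\cos\big((k+\tfrac12)(\varphi+\theta)\big)\Big].
$$

Both angles tend to $\pi/3$, so the prefactor tends to $2/3$. The second cosines sum to

$$
\frac{\sin\big(\beta(\varphi+\theta)\big)}{2\sin\frac{\varphi+\theta}{2}}=O(1).
$$

The derivative of $2-2\cos\theta$ at $\pi/3$ is $\sqrt3$, so $\beta(\varphi-\theta)\to\lambda(x-y)$. The first cosines, divided by $\beta$, form a Riemann sum. Thus

$$
\frac{K_\beta(s,t)}{\beta}\to\frac23\int_0^1\cos\big(\lambda\xi(x-y)\big)\,d\xi,
\qquad (st)^{\alpha-1/2}\to e^{-x-y}.
$$

**Evaluation.** For real $\rho$, the gamma integral gives

$$
\int_0^\infty\!\!\int_0^\infty e^{-x-y}\sqrt{\frac yx}\,\cos\big(\rho(x-y)\big)\,dx\,dy
=\operatorname{Re}\frac{\Gamma(\frac12)\,\Gamma(\frac32)}{(1-\mathrm i\rho)^{1/2}(1+\mathrm i\rho)^{3/2}}
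=\frac{\pi}{2(1+\rho^2)^{3/2}}.
$$

By dominated convergence in (7) and Fubini's theorem,

$$
\frac{\alpha^2}{\beta}\,\omega_c(\alpha,\beta)\to\frac{16}{3\pi}\int_0^1\frac{d\xi}{(1+\lambda^2\xi^2)^{3/2}}
=\frac{16}{3\pi\sqrt{1+\lambda^2}}.
$$

This is the first relation in (1). The second holds whenever $\alpha,\beta\to\infty$, because

$$
d_{12}=d_{34}=2\beta+O(1),\qquad
d_{13}=d_{24}=2\sqrt3\,\alpha+O(1),\qquad
d_{14}=d_{23}=2\sqrt{3\alpha^2+\beta^2}+O(1).
$$

This proves Theorem A. ∎

## 6. Complement: proof of Theorem C

By passing to subsequences and using Section 5, we may assume $\beta/\alpha\to\infty$. We must then show that $\alpha\,\omega_c(\alpha,\beta)\to16/(\pi\sqrt3)$. All implied constants in this section are absolute.

Put $t=2-2\cos\theta$ and $\kappa=k+\frac12$. By (2) and (8),

$$
\omega_c(\alpha,\beta)=\frac{64}{\pi^2}\sum_{k=0}^{\beta-1}g_kh_k,
$$

where

$$
g_k=\int_0^{\pi/3}\frac{t^\alpha}{\sqrt{1-t}}\cos\kappa\theta\,d\theta,\qquad
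h_k=\int_0^{\pi/3}t^\alpha\sqrt{1-t}\,\cos\kappa\theta\,d\theta.
$$

We show that $g_kh_k=O(k^{-2})$ for $k\ge\alpha$.

If $f\ge0$ is monotone or unimodal on an interval, each set $\{f>z\}$ is an interval. Integrating first over these sets and then over $z$ gives

$$
\Big|\int f(\theta)\,e^{\mathrm i\kappa\theta}\,d\theta\Big|\le\frac{2\sup f}{\kappa}. \tag{9}
$$

The function $t^\alpha/\sqrt{1-t}$ increases with $\theta$ and is $O\big((\pi/3-\theta)^{-1/2}\big)$. Apply (9) on $[0,\pi/3-1/\kappa]$ and bound the rest by absolute values. This gives $g_k=O(\kappa^{-1/2})$.

Integration by parts gives

$$
h_k=\frac1\kappa\int_0^{\pi/3}\left[\frac{t^\alpha\sin\theta}{\sqrt{1-t}}-\alpha\,t^{\alpha-1/2}\sqrt{(1-t)(4-t)}\right]\sin\kappa\theta\,d\theta.
$$

The first term in the bracket contributes $O(\kappa^{-3/2})$ to $h_k$, by the argument just used for $g_k$. The function subtracted from it is $O(\sqrt\alpha)$. It is also log-concave in $t$, hence unimodal in $\theta$, so by (9) it contributes $O(\sqrt\alpha\,\kappa^{-2})$. For $k\ge\alpha$ we conclude that $h_k=O(k^{-3/2})$ and $g_kh_k=O(k^{-2})$.

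It follows that, for every positive integer $L$ and all $\beta\ge L\alpha$,

$$
\alpha\,\omega_c(\alpha,\beta)=\alpha\,\omega_c(\alpha,L\alpha)+O(1/L).
$$

By Theorem A, the first term on the right tends to $16L\big/\big(3\pi\sqrt{1+L^2/3}\big)$ as $\alpha\to\infty$. Letting $L\to\infty$ gives the limit $16/(\pi\sqrt3)$. ∎
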